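\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\sSp}{sSp}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\urig}{\mathrm{urig}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
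\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}

\title{Generic discs and N\'eron models of formally finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Motivation}

Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$,
fraction field $K$ and arbitrary residue field $k$. Bosch and Schl\"oter
\cite{BS} attach a formal N\'eron model to many smooth rigid $K$-groups. Its
mapping property is tested on smooth formal $R$-schemes of locally
topologically finite (tf) type. Chai's work \cite{Ch} on the base change
conductor calls for test objects of locally formally finite (ff) type, such as
$\Spf R[[S]]$. If one uses their rigid generic fibers, the mapping property can
fail, cf.\ \cite{K3} Example 1.3. Kappen restored it by means of uniformly rigid
spaces. Every formal $R$-scheme $\fX$ of locally ff type has a uniformly rigid
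generic fiber $\fX^\urig$, and every quasi-paracompact rigid $K$-group $G$ has a
uniform rigidification $G^\ur$.

\subsection*{Formal N\'eron models of uniformly rigid spaces}

We call a discrete valuation ring $V$ over $R$ \emph{formally unramified} if
$\pi$ is a uniformizer of $V$ and $V/\pi V$ is a separable, possibly
transcendental, extension of $k$. Let $\fG$ be a formal $R$-scheme of locally tf
type with a morphism $\fG^\rig\to G$. We say that $\fG^\rig$ \emph{contains all
formally unramified points} of $G$ if $\fG(V)\to(G\hat\otimes_KL)(L)$ is
surjective for every complete formally unramified $V$ with fraction field $L$.
The purpose of this paper is to give a short proof of the following result.

\medskip\noindent
\textbf{\ref{main} Theorem.}
\textit{Let $G$ be a smooth quasi-paracompact rigid $K$-group, and let $\fG$ be
a smooth formal $R$-group scheme of locally tf type. Let
$\iota\colon\fG^\rig\to G$ be an injective homomorphism which is an open
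immersion on $\fV^\rig$ for every affine open $\fV\subseteq\fG$. If $\fG^\rig$
contains all formally unramified points of $G$, then $\fG$ is the formal N\'eron
model of $G^\ur$. That is, for every smooth formal $R$-scheme $\fX$ of locally
ff type, every morphism $\varphi\colon\fX^\urig\to G^\ur$ is induced by a unique
morphism $\fX\to\fG$.}
\medskip

When $\fG$ is quasi-paracompact and $\iota$ is a retrocompact open immersion,
this is the main theorem of Kappen's thesis, cf.\ \cite{K1} 2.4.1.4 and the
journal version \cite{K3} 7.4. We do not need these two assumptions. As a
result, the theorem applies to all algebraic groups having a N\'eron lft-model,
commutative or not, cf.\ Corollary \ref{algebraic}.

Kappen's proof constructs the schematic closure of the graph of $\varphi$ in a
formal model, shows that it is proper over $\fX$, and algebraizes it modulo
powers of $\pi$. It then establishes three successive extension theorems of Weil
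type, using a tube lemma, Hartogs continuation, flat descent and Huber's adic
spaces. None of these steps occurs below. We also do not use the tf type
extension theorem of \cite{BS}, or Weil's theorem for schemes.

\subsection*{The method and its sources}

Let $A$ be the completed local ring of $\fX$ at a closed point, and let $z$ be a
function on $\fG$ near the unit section. Informally speaking, we consider the
Taylor expansion
\[
z\bigl(\varphi(x)^{-1}\varphi(x+S)\bigr)=\sum_\nu b_\nu(x)\,S^\nu .
\]
Its coefficients $b_\nu$ are \emph{global} functions, that is, elements of
$A[1/\pi]$. Since $\pi$ is prime in $A$, their integrality can be tested at a
single valuation, the Gauss valuation. That valuation is formally unramified, so
the hypothesis shows that the $b_\nu$ are integral. It follows that $\varphi$
maps formal fibers to formal fibers, and the theorem is then a matter of
topology.

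The quotient $\varphi(x)^{-1}\varphi(y)$ is Weil's device, cf.\ \cite{BLR} 4.4.
Bounding Taylor coefficients everywhere by bounding them on a generic disc is
the idea behind Dwork's transfer theorem for $p$-adic differential equations,
cf.\ \cite{Ke} 9.6 and \cite{BD} 4.4. Two further ideas are taken from Kappen.
One is to apply the hypothesis at the Gauss valuation, which is lifted through a
covering by means of excellence, cf.\ \cite{K1} 2.2.4. The other is to pass from
formal fibers to open sets using the properness of blowups, cf.\ \cite{K1}
2.3.1. We prove both steps in the form needed here. What we add is the
observation that a whole generic disc lifts along with the valuation
(Proposition \ref{disc}), so that Dwork's argument can take the place of graph
closures and analytic continuation (Proposition \ref{fiber}).

From the theory of uniformly rigid spaces we use only the construction of the
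category and of its basic functors. This is recalled in Section \ref{ursec}.

\section{Uniformly rigid spaces}

\subsection{Complements on formal geometry}

An $R$-algebra $C$ is of \emph{ff type} if it is a quotient of some
$R[[S_1,\dots,S_m]]\langle T_1,\dots,T_n\rangle$. We write $C_K=C[1/\pi]$, and
we use the following standard facts.

The largest ideal of definition of $C$ is its Jacobson radical, and the maximal
ideals of $C$ have residue fields finite over $k$. Hence all $R$-homomorphisms
between such algebras are continuous. The points of $(\Spf C)^\rig$ correspond
to the maximal ideals of $C_K$, with the same completed local rings, cf.\
\cite{dJ} 7.1.9. In particular, $C_K$ embeds into the ring of functions on
$(\Spf C)^\rig$. If $C$ is $R$-flat, the specialization map
$\spe\colon\Max C_K\to\Max C$ is surjective, because each completion of $C$ at a
maximal ideal is $R$-flat and so has nonempty generic fiber.

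Algebras of ff type are excellent, cf.\ \cite{V1} Proposition 7 and \cite{V2}
Theorem 9. By \cite{EGA} 7.8.3, algebras of finite type over excellent rings are
excellent, and the normalization of a reduced excellent ring is finite.
Moreover, the map from an excellent ring to any of its adic completions is flat
with geometrically regular fibers; in particular, it preserves normality.

A \emph{normal algebra} will mean a normal flat $R$-algebra of ff type. The
following lemma is proved by a classical root extraction argument from valuation
theory.

\begin{lem}\label{roots}
Let $D$ be an $R$-algebra of ff type, and let $C$ be a normal algebra. Every
$R$-homomorphism $D\to C_K$ takes values in $C$.
\end{lem}
\begin{proof}
We may assume that $C$ is a domain. Let $v$ be the valuation attached to a prime
of height one in $C$, and let $a\in D$; it suffices to show that $v(a)\geq0$.
Since $D$ is $\pi$-adically complete, $1+\pi a^n$ is a unit and an $\ell$-th
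power in $D$, for all $n\geq1$ and all integers $\ell$ invertible in $R$. Hence
$v(1+\pi a^n)=0$. Thus $v(\pi)+nv(a)\geq0$ for all $n$.
\end{proof}

Let $C$ be a normal algebra with largest ideal of definition $I$. Let $Y$ be the
normalization of the blowup of $\Spec C$ in an ideal containing a power of
$\pi$. Choose a finite covering of $Y$ by integral affine open subschemes
$\Spec D_j$, and let $\hat D_j$ be the $I$-adic completion of $D_j$. The
$\hat D_j$ are again normal algebras. We call $(C\to\hat D_j)_j$ an
\emph{elementary family}. Since $Y$ is proper over $C$, every closed point of
$Y$ lies over a maximal ideal of $C$, and hence in $Y\otimes_CC/I$.

\begin{defi}
A \emph{covering family} of a normal algebra $C$ is a family of $C$-algebras
obtained from the one-member family $(C)$ in finitely many steps, each of which
replaces a member by an elementary family of that member.
\end{defi}

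\begin{lem}\label{open}
Let $(C_i)$ be a covering family of $C$. A subset of $\Max C$ is Zariski open if
its preimage in each $\Max C_i$ is Zariski open.
\end{lem}
\begin{proof}
It suffices to treat an elementary family. The scheme $Y\otimes_CC/I$ is of
finite type over $k$, so the spaces $\Max\hat D_j=\Max(D_j/ID_j)$ form an open
covering of the space $Y_{\mathrm{cl}}$ of closed points of $Y$. The morphism
$Y\to\Spec C$ is proper and dominant, so $Y_{\mathrm{cl}}\to\Max C$ is a closed
surjection.
\end{proof}

\subsection{Morphisms to uniform rigidifications}\label{ursec}

Let $G$ be a quasi-paracompact rigid $K$-group. It is separated, since its unit
section is a closed immersion. By a \emph{model} of $G$ we mean a flat
quasi-paracompact formal $R$-model of locally tf type, with no group structure
required. By Raynaud's theory, models exist, and any given quasi-compact open
subspace of $G$ is the generic fiber of an open part of some model, cf.\
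\cite{Bo} 8.4.

We recall how the objects in the theorem are constructed, cf.\ \cite{K1} 1.3 or
\cite{K2} Section 2.

\begin{itemize}
\item[(U1)] \emph{Generic fibers.} For $C$ of ff type, $(\Spf C)^\urig$ is a
locally G-ringed space $\sSp C_K$ with set of points $\Max C_K$. Morphisms
$\sSp C_K\to\sSp D_K$ correspond to $K$-homomorphisms $D_K\to C_K$. The functor
$\urig$ is globalized by glueing, and it commutes with products. There is a
faithful functor ``underlying rigid space'', which preserves points and sends
$\fX^\urig$ to $\fX^\rig$.

\item[(U2)] \emph{Coverings.} A \emph{simple} covering of $\sSp C_K$ is the
generic fiber of a finite affine open covering of the formal blowup of $\Spf D$
in an ideal containing a power of $\pi$. Here $D$ is any flat $R$-algebra of ff
type with $D_K=C_K$. A \emph{leaflike} covering arises from the trivial covering
in finitely many steps, each of which replaces a member by a simple covering of
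it. The G-topology is defined so that every admissible covering of $\sSp C_K$
has a leaflike refinement.

\item[(U3)] \emph{Uniform rigidification.} One sets $G^\ur=\fM^\urig$ for any
model $\fM$. This construction is independent of $\fM$, and it is functorial on
quasi-paracompact quasi-separated rigid spaces. Thus $G^\ur$ is a group object,
and every affinoid open $U\subseteq G$ gives an open subspace
$U^\ur=\sSp\cO(U)$ of $G^\ur$.
\end{itemize}

For a flat $R$-algebra $C$ of ff type, we consider the group
\[
G^\ur(C):=\Hom(\sSp C_K,G^\ur).
\]
The image of $u\in G^\ur(C)$ under a homomorphism $\alpha\colon C\to C'$ is
written $\alpha(u)$ or $u_{C'}$, or simply $u$ if $\alpha$ is an evident
inclusion. We use the same notation for points of formal schemes.

\begin{lem}\label{present}
Let $C$ be a normal algebra, let $\varphi\in G^\ur(C)$, and let $\fM$ be a model
of $G$. There is a covering family $(C_i)$ of $C$ such that each $\varphi_{C_i}$
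is induced by a morphism from $\Spf C_i$ to an affine open part of $\fM$.
\end{lem}
\begin{proof}
The sets $\varphi^{-1}(\fU^\urig)$, for $\fU\subseteq\fM$ affine open, form an
admissible covering of $\sSp C_K$, which has a leaflike refinement. By Lemma
\ref{roots}, it therefore suffices to show the following: for every leaflike
covering there is a covering family $(C_i)$ such that each $\sSp C_{i,K}$ maps
into a member of the covering.

We argue by induction on the number of steps in (U2). Let $C'$ be a normal
algebra such that $\sSp C'_K$ maps into a member $\sSp D_K$. Suppose that this
member is replaced by the simple covering given by an ideal $J\subseteq D$ and
an open covering $(\fU_l)$ of its formal blowup. By Lemma \ref{roots}, $D$ maps
to $C'$. Let $Y$ be the normalized blowup of $JC'$. Its formal completion
$\hat Y$ maps to the formal blowup of $J$. Each closed point of $Y$ lies in
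$\hat Y$, so it has an integral affine neighborhood in $Y$ whose completion maps
into some $\fU_l$. Finitely many of these neighborhoods cover $Y$, and we
replace $C'$ by the resulting elementary family.
\end{proof}

We call $u\in G^\ur(C)$ \emph{affinoid} if its image lies in an affinoid open
$U\subseteq G$. Such a point is given by a $K$-homomorphism
$u^*\colon\cO(U)\to C_K$. We view $C_K$ as a Banach algebra with unit ball $C$.
It is noetherian, and its ideals of finite codimension have zero intersection,
so $u^*$ is continuous by \cite{BGR} 3.7.5/2.

Affinoid points can be evaluated in large fields. Let $L$ be a complete
discretely valued extension of $K$, let $E$ be a finite local $L$-algebra, and
put $G(E):=(G\hat\otimes_KL)(E)$. If $\xi\colon C_K\to E$ is a continuous
$K$-homomorphism, then $\xi\circ u^*$ defines a point $\xi(u)\in G(E)$. It does
not depend on $U$, since the intersection of two affinoid opens in $G$ is
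affinoid.

\begin{lem}\label{evaluate}
If $u_1,u_2,u_3\in G^\ur(C)$ are affinoid and $u_1u_2=u_3$, then
$\xi(u_1)\xi(u_2)=\xi(u_3)$.
\end{lem}
\begin{proof}
Let $u_i$ take values in the affinoid open $U_i$. The equation $g_1g_2=g_3$
defines a closed subspace of $U_1\times U_2\times U_3$, given by an ideal
$\mathfrak a$. The $u_i^*$ induce a continuous homomorphism
$\lambda\colon\cO(U_1\times U_2\times U_3)\to C_K$. The relation $u_1u_2=u_3$
shows that $\lambda(\mathfrak a)$ vanishes on $(\Spf C)^\rig$. Hence
$\lambda(\mathfrak a)=0$, and so $\xi(\lambda(\mathfrak a))=0$.
\end{proof}

\section{Formal N\'eron models}

\subsection{Generic discs}\label{discsec}

In Sections \ref{discsec} and \ref{fibersec}, $A$ denotes the completed local
ring at a closed point of a smooth formal $R$-scheme of locally ff type. Thus
$A$ is a complete local $R$-algebra of ff type which is formally smooth over
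$R$. Its residue field may be inseparable over $k$. By \cite{EGA} 0.19.7.1 and
0.22.5.8, $A$ is $R$-flat and $A/\pi A$ is geometrically regular over $k$. Hence
$A$ is regular, $\pi A$ is prime, and $A_{\pi A}$ is formally unramified over
$R$.

We first describe the Taylor expansion. The ring $A\hat\otimes_RA$ is a finite
product of complete local rings. Let $P$ be the factor through which the
multiplication map to $A$ factors. Via the first tensor factor, $P$ is a
formally smooth $A$-algebra with the same residue field as $A$. It is therefore
a power series ring $A[[S]]$ in a finite system of variables $S$, cf.\
\cite{Sch} 2.5\,(i). After translating the variables, we may assume that the
multiplication map sends $S$ to $0$. The second tensor factor then gives an
$R$-homomorphism
\[
\tau\colon A\to A[[S]]\qquad\text{with}\qquad\tau(a)(0)=a .
\]
For $A=R[[T]]$, one may take $\tau(a)=a(T+S)$.

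\begin{defi}\label{discdef}
Let $A\to C$ be a homomorphism of normal algebras. A \emph{generic disc} on $C$
consists of
\begin{enumerate}
\item a prime $\p\subseteq C$ above $\pi A$ such that $C_\p$ is a formally
unramified discrete valuation ring over $R$,
\item an element $h\in C\setminus\p$, and
\item an $R$-homomorphism $\sigma\colon C\to C[[S]]$ such that $\sigma(c)(0)=c$
for all $c\in C$ and $\sigma(a)(S)=\tau(a)(hS)$ for all $a\in A$.
\end{enumerate}
\end{defi}

Intuitively, the disc of radius $|h(x)|$ around each point $x$ of $\sSp C_K$
stays within $\sSp C_K$, and at $\p$ this radius equals $1$. A power series with
invertible constant term is invertible, so $\sigma$ extends to a homomorphism
$C_\p\to C_\p[[S]]$.

\begin{prop}\label{disc}
In every covering family of $A$, some member carries a generic disc.
\end{prop}
\begin{proof}
The triple $(\pi A,1,\tau)$ is a generic disc on $A$. It thus suffices to pass
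from a generic disc $(\p,h,\sigma)$ on $C$ to one on some member of a given
elementary family $(C\to\hat D_j)$. Let $Y$ and $I$ be as in the definition of
that family.

Since $C_\p$ is a discrete valuation ring, $Y\to\Spec C$ is an isomorphism over
$\Spec C_\p$. Let $\eta\in Y$ be the point above $\p$. Choose a closed point $y$
of $Y$ in the closure of $\eta$, and choose $D=D_j$ with $y\in\Spec D$. Then
$\eta\in\Spec D$, and the local ring of the domain $D$ at $\eta$ is $C_\p$.
Hence
\[
D=C[c_1/q,\dots,c_m/q]\subseteq C_\p
\qquad\text{with }c_i\in C,\ q\in C\setminus\p .
\]
The point $y$ lies in $V(ID)$, so it belongs to the image of
$\Spec\hat D\to\Spec D$. By flatness, so does $\eta$. Let $\p'$ be a generic
point of the fiber above $\eta$. This fiber is geometrically regular, so
$\hat D_{\p'}/\pi\hat D_{\p'}$ is a field which is separable over
$C_\p/\pi C_\p$, and hence over $k$. As $\hat D_{\p'}$ is noetherian and
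$R$-flat, $\p'$ satisfies condition (i).

We now rescale the disc by $q$. Put $h':=hq\notin\p'$, and put
$\sigma'(c)(S):=\sigma(c)(qS)$ for $c\in C_\p$. For $c\in C$ we have
$\sigma'(c)\in c+q\cdot(S)C[[S]]$. Therefore
\[
\sigma'(c_i/q)=\frac{c_i+qF_i}{q+qF}=\frac{c_i/q+F_i}{1+F}\in D[[S]]
\]
for suitable $F_i,F\in(S)C[[S]]$. Thus $\sigma'$ maps $D$ to $D[[S]]$. It maps
$I$ into the ideal $(I,S)$, so it extends to a homomorphism
$\hat D\to\hat D[[S]]$. Then $(\p',h',\sigma')$ is a generic disc on $\hat D$.
\end{proof}

\subsection{Extension on formal fibers}\label{fibersec}

From now on, $G$, $\fG$ and $\iota$ satisfy the hypotheses of Theorem
\ref{main}. We regard the points of $\fG^\rig$ as points of $G$. For affine open
$\fV\subseteq\fG$, we regard $\fV^\rig$ as an affinoid open in $G$. The open
immersions $\fV^\urig\to G^\ur$ glue to a homomorphism $\fG^\urig\to G^\ur$, so
there are functorial group homomorphisms $\fG(C)\to G^\ur(C)$.

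\begin{prop}\label{fiber}
The image of every $\varphi\in G^\ur(A)$ lies in $\fG^\rig$, and it is contained
in a single fiber of the specialization map $\fG^\rig\to\fG$.
\end{prop}
\begin{proof}
By Lemma \ref{present} and Proposition \ref{disc}, there is a normal algebra $C$
over $A$ which carries a generic disc $(\p,h,\sigma)$ and for which $\varphi_C$
takes values in an affinoid open $U\subseteq G$. Let $V$ be the completion of
$C_\p$, with fraction field $L$. By continuity, $\sigma$ extends to a
homomorphism $V\to V[[S]]$. Evaluating $\varphi_C$ along $C_K\to L$ gives a
formally unramified point of $G$. By hypothesis, it comes from a point
\[
\gamma\in\fG(V).
\]
Let $\fV\subseteq\fG$ be an affine open through which $\gamma$ factors, and let
$\fH\subseteq\fG$ be an affine open containing the unit section.

\smallskip
\emph{Step 1: The Taylor coefficients are integral.} Define
$\beta\in G^\ur(A[[S]])$ by
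\begin{equation}\label{beta}
\varphi\cdot\beta=\tau(\varphi).
\end{equation}
Modulo $(S)$ we have $\beta=1$. Hence the reduction of $\beta$ modulo $(S)^n$
sends every point to the unit element, and so it is given by a homomorphism
$\cO(\fH)\to A_K[S]/(S)^n$. In the limit over $n$, we obtain an $R$-homomorphism
\[
b\colon\cO(\fH)\to A_K[[S]].
\]
We claim that $b$ takes values in $A[[S]]$.

Fix $n$, and put $C_n=C[S]/(S)^n$, $V_n=V[S]/(S)^n$ and $L_n=L[S]/(S)^n$. Let
$\rho\colon A[[S]]\to C_n$ be the $A$-homomorphism sending $S$ to $hS$. We
continue to write $\sigma$ for the reduction of $\sigma$ modulo $(S)^n$.
Applying $\rho$ to \eqref{beta} and using Definition \ref{discdef}\,(iii), we
find
\[
\varphi_C\cdot\rho(\beta)=\sigma(\varphi_C)\qquad\text{in }G^\ur(C_n).
\]
All three points are affinoid, and we evaluate them along the natural map
$\xi\colon C_{n,K}\to L_n$. The first one yields $\gamma$. The third one yields
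the composition
\[
\cO(U)\xrightarrow{\ \gamma\ }L\xrightarrow{\ \sigma\ }L_n .
\]
Since $\gamma$ is a point of the affinoid $U\cap\fV^\rig$, this composition
defines the same point of $G(L_n)$ as $\cO(\fV)\to V\to V_n$, namely the image
of $\sigma(\gamma)\in\fG(V_n)$. By Lemma \ref{evaluate}, the point
$\xi(\rho(\beta))$ is therefore the image of
\[
\gamma^{-1}\sigma(\gamma)\in\fG(V_n).
\]
This element is trivial modulo $(S)$, so it lies in $\fH(V_n)$. On the other
hand, $\xi(\rho(\beta))$ is the point of $\fH^\rig$ given by
$z\mapsto b(z)(hS)\bmod(S)^n$. Since $n$ was arbitrary, we get
$b(z)(hS)\in V[[S]]$ for all $z\in\cO(\fH)$. As $h$ is a unit in $V$, all
coefficients of $b(z)$ map to $V$. An element of $A_K$ which maps to $V$ lies in
$A$, because the elements of $A\setminus\pi A$ become units in $V$. The claim
follows.

\smallskip
\emph{Step 2: The morphism $\varphi$ is a translate of a formal morphism.}
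Choose a point of $\Max A_K$. It gives a homomorphism
$\varepsilon\colon A\to R'$, where $R'$ is the valuation ring of a finite
extension $K'/K$. Put $B=R'[[S]]$, and extend $\varepsilon$ coefficientwise to
$A[[S]]\to B$. We make $B$ an $A$-algebra via $\varepsilon\circ\tau$. By the
construction of $\tau$, this $A$-algebra is a direct factor of $R'\otimes_RA$.
It is therefore finite free of positive rank.

By Step 1, $\varepsilon\circ b$ defines a point $\theta\in\fH(B)$, which agrees
with $\varepsilon(\beta)$ modulo every power of $(S)$. Consider the two
underlying rigid morphisms from the open unit polydisc over $K'$ to the
separated space $G$. Their equalizer is a closed subspace containing every
infinitesimal neighborhood of the origin, so it is the whole polydisc. By (U1),
we get $\varepsilon(\beta)=\theta$. Applying $\varepsilon$ to \eqref{beta} now
gives
\begin{equation}\label{translate}
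\varphi_B=g\cdot\theta\quad\text{in }G^\ur(B),
\qquad\text{where }g:=\varepsilon(\varphi)\in G^\ur(R')=G(K').
\end{equation}

\smallskip
\emph{Step 3: The translation is integral.} The algebra $C':=C\otimes_AB$ is
finite free over $C$. Let $L'$ be a residue field of the nonzero finite
$L$-algebra $L\otimes_AB$, and let $V'$ be its valuation ring. The natural map
$\xi'\colon C'_K\to L'$ sends $C'$ into $V'$ by integrality; in particular, it
is continuous. After pullback to $C'$, all three points in \eqref{translate} are
affinoid. Hence Lemma \ref{evaluate} gives
\[
g=\gamma\cdot\xi'(\theta)^{-1}\qquad\text{in }G(L').
\]
The right hand side comes from $\fG(V')$. So after the field extension $L'/K'$,
the point $g$ lies in the generic fiber of an affine open part of $\fG$.
Membership in an affinoid open is not affected by such an extension, and thus
$g\in\fG(R')$.

By \eqref{translate}, $\varphi_B$ is induced by the morphism
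$g\theta\colon\Spf B\to\fG$, whose domain has only one point. Since
$\Max B_K\to\Max A_K$ is surjective, the proposition follows.
\end{proof}

\subsection{N\'eron models of uniformly rigid groups}

\begin{theorem}\label{main}
Let $G$ be a smooth quasi-paracompact rigid $K$-group, and let $\fG$ be a smooth
formal $R$-group scheme of locally tf type. Let $\iota\colon\fG^\rig\to G$ be an
injective homomorphism which is an open immersion on $\fV^\rig$ for every affine
open $\fV\subseteq\fG$. If $\fG^\rig$ contains all formally unramified points of
$G$, then $\fG$ is the formal N\'eron model of $G^\ur$.
\end{theorem}
\begin{proof}
Let $\fX$ be a smooth formal $R$-scheme of locally ff type, and let
$\varphi\colon\fX^\urig\to G^\ur$ be a morphism. We must show that $\varphi$
extends uniquely to a morphism $\fX\to\fG$. This assertion is local on $\fX$, so
let $\fX=\Spf C$. Then $C$ is a normal algebra, since its completions at maximal
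ideals are regular and $R$-flat. A point of $\Max C_K$ specializing to
$x\in\Max C$ factors through the completion of $C$ at $x$. Applying Proposition
\ref{fiber} to these completions, we see that $\varphi$ takes values in
$\fG^\rig$ and that there is a unique map of sets $f\colon\Max C\to\fG$ with
\[
\spe\circ\,\varphi=f\circ\spe .
\]

We show that $f$ is continuous. Let $\fV\subseteq\fG$ be affine open. Choose a
model $\fM$ of $G$ with an open part $\fM_0$ whose generic fiber is $\fV^\rig$.
By Lemma \ref{present}, there is a covering family $(C_i)$ of $C$ such that each
$\varphi_{C_i}$ is induced by a morphism $\psi_i\colon\Spf C_i\to\fM$. Let
$y\in\Max C_i$ have image $x\in\Max C$, and write $y=\spe(w)$ with
$w\in\Max C_{i,K}$. Then
\[
f(x)\in\fV\iff\varphi_{C_i}(w)\in\fV^\rig\iff\psi_i(y)\in\fM_0 .
\]
The last condition is open in $y$. By Lemma \ref{open}, $f^{-1}(\fV)$ is open.

Consequently, $\fX$ is covered by affine opens $\Spf C'$ whose generic fibers
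are each mapped into some $\fV^\rig$. By Lemma \ref{roots}, the homomorphism
$\varphi^*\colon\cO(\fV)\to C'_K$ takes values in $C'$. So $\varphi$ extends
over $\Spf C'$.

Any two extensions over an open part of $\fX$ agree with $f$ on closed points.
Near each closed point, they therefore map a common affine open $\Spf C'$ into a
common $\fV$. There both are given by $\varphi^*$, because $C'\subseteq C'_K$.
Hence extensions are unique, and the local extensions glue.
\end{proof}

The following consequence is proved in \cite{K1} 2.4.1.6 under the additional
assumption that $\mathscr G$ is commutative or that $\mathscr N$ is
quasi-compact.

\begin{cor}\label{algebraic}
Let $\mathscr G$ be a smooth $K$-group scheme of finite type which has a N\'eron
lft-model $\mathscr N$, and let $G$ be its analytification. Then the $\pi$-adic
completion $\fG$ of $\mathscr N$ is the formal N\'eron model of $G^\ur$.
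\end{cor}
\begin{proof}
The space $G$ is quasi-paracompact, cf.\ \cite{Bo} 8.4. Since $\mathscr N$ is
separated, the natural homomorphism $\fG^\rig\to G$ is injective and is an open
immersion on every quasi-compact open subspace, cf.\ \cite{BS} Section 6. By
\cite{BLR} 10.1/3, the formation of $\mathscr N$ commutes with formally
unramified base change. For every complete formally unramified $V$ with fraction
field $L$, we thus have
\[
\fG(V)=\mathscr N(V)=\mathscr G(L)=G(L),
\]
and Theorem \ref{main} applies.
\end{proof}

{\small
\begin{thebibliography}{EGA IV}

\bibitem[BD]{BD} Baldassarri, F.; Di Vizio, L.: \textit{Continuity of the radius
of convergence of $p$-adic differential equations on Berkovich analytic spaces.}
arXiv:0709.2008.

\bibitem[Bo]{Bo} Bosch, S.: \textit{Lectures on formal and rigid geometry.}
Lecture Notes in Mathematics 2105, Springer, 2014.

\bibitem[BGR]{BGR} Bosch, S.; G\"untzer, U.; Remmert, R.:
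\textit{Non-Archimedean analysis.} Grundlehren der Mathematischen Wissenschaften
261, Springer, 1984.

\bibitem[BLR]{BLR} Bosch, S.; L\"utkebohmert, W.; Raynaud, M.: \textit{N\'eron
models.} Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 21, Springer,
1990.

\bibitem[BS]{BS} Bosch, S.; Schl\"oter, K.: \textit{N\'eron models in the
setting of formal and rigid geometry.} Math.\ Ann.\ 301 (1995), 339--362.

\bibitem[Ch]{Ch} Chai, C.-L.: \textit{A bisection of the Artin conductor.}
Preprint, 2003.

\bibitem[dJ]{dJ} de Jong, A. J.: \textit{Crystalline Dieudonn\'e module theory
via formal and rigid geometry.} Publ.\ Math.\ IH\'ES 82 (1995), 5--96.

\bibitem[EGA IV]{EGA} Grothendieck, A.: \textit{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, parts 1 and 2. Publ.\ Math.\ IH\'ES 20 (1964) and 24 (1965).

\bibitem[K1]{K1} Kappen, C.: \textit{Uniformly rigid spaces and N\'eron models
of formally finite type.} Dissertation, M\"unster, 2009; arXiv:1003.1022.

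\bibitem[K2]{K2} Kappen, C.: \textit{Uniformly rigid spaces.} Algebra Number
Theory 6 (2012), 341--388.

\bibitem[K3]{K3} Kappen, C.: \textit{N\'eron models of formally finite type.}
Int.\ Math.\ Res.\ Not.\ (2013), doi:10.1093/imrn/rns201; arXiv:1106.2506.

\bibitem[Ke]{Ke} Kedlaya, K. S.: \textit{$p$-adic differential equations.}
Cambridge Studies in Advanced Mathematics 125, Cambridge University Press, 2010.

\bibitem[Sch]{Sch} Schlessinger, M.: \textit{Functors of Artin rings.} Trans.\
Amer.\ Math.\ Soc.\ 130 (1968), 208--222.

\bibitem[V1]{V1} Valabrega, P.: \textit{On the excellent property for power
series rings over polynomial rings.} J.\ Math.\ Kyoto Univ.\ 15 (1975),
387--395.

\bibitem[V2]{V2} Valabrega, P.: \textit{A few theorems on completion of
excellent rings.} Nagoya Math.\ J.\ 61 (1976), 127--133.

\end{thebibliography}
}
\end{document}
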